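\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Open Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Jac}[2]{\left(\frac{#1}{#2}\right)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Dynamical irreducibility via Runge's method]{A short proof that few primes preserve dynamical irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

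\begin{abstract}
Let $f\in\Z[X]$ be a polynomial of degree $d$ whose derivative is a square times a linear factor, and suppose that the root of this factor has an infinite orbit under $f$. M\'erai, Ostafe and Shparlinski proved that the primes modulo which every iterate of $f$ is irreducible have relative density zero, with an explicit rate of decay. We give a short proof in which Runge's elementary method replaces linear forms in logarithms, and the Brun--Titchmarsh inequality replaces all estimates of character sums. The proof also gives a better rate: the number of such primes in $[Q,2Q]$ is $O(Q/(\log Q)^{1+\delta})$, where $\delta=\log 2/(2\log d)$. Under the Generalised Riemann Hypothesis it saves a power of $Q$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $\K$ be a field. The iterates of $f\in\K[X]$ are
$$
f^{(0)}=X,\qquad f^{(n)}=f\circ f^{(n-1)},\quad n\ge 1.
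$$
When each of them is irreducible over $\K$, the polynomial $f$ is called \emph{stable}~\cite{GNOS,JB} or \emph{dynamically irreducible}~\cite{HBM,MOS}. We use the second name.

Given $f\in\Z[X]$, let $\cP_f$ be the set of primes $p$ for which $f$ is dynamically irreducible over $\Fp$, and put
$$
P_f(Q)=\#\left(\cP_f\cap[Q,2Q]\right).
$$
The following problem stems from~\cite[Question~19.12]{BIJMST}.

\begin{question}
For which $f\in\Z[X]$ of degree at least two is the set $\cP_f$ finite?
\end{question}

Jones~\cite[Conjecture~6.3]{Jon} predicts that $\cP_f=\{3\}$ for $f=X^2+1$. Ferraguti~\cite{Fer} and K\"onig~\cite{Kon} have used Galois theory to find conditions under which $\cP_f$ has density zero. M\'erai, Ostafe and Shparlinski~\cite{MOS} have obtained a quantitative result for polynomials with
\begin{equation}\label{eq:shape}
f'(X)=g(X)^2(aX+b),\qquad g\in\Z[X],\quad a,b\in\Z,\quad a\ne0.
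\end{equation}
Their main theorem~\cite[Theorem~1.2]{MOS} says that if $\gamma=-b/a$ is not pre-periodic, that is, if its orbit under $f$ is infinite, then
\begin{equation}\label{eq:MOS}
P_f(Q)\le\frac{(\log\log\log\log Q)^{2+o(1)}}{\log\log\log Q}\cdot\frac{Q}{\log Q},\qquad Q\to\infty.
\end{equation}
The proof uses the square-sieve and a bound for character sums over almost-primes.

Ostafe and Shparlinski~\cite{OS} have replaced the first numerator in~\eqref{eq:MOS} by a constant, using Selberg weights and the P\'olya--Vinogradov inequality. Very recently, Ostafe, Shparlinski and Tran~\cite[Theorem~1.3]{OST} have saved a factor $(\log Q)^{\log2/(5\log d)}$ over the trivial bound, where $d=\deg f$, assuming a zero-free half-plane $\Re s>\sigma_0$, $\sigma_0<1$, for Dirichlet $L$-functions. Both papers also treat some polynomials outside the class~\eqref{eq:shape}.

All three proofs must show that certain products of elements of the orbit of $\gamma$ are not squares. For this they rely on the bound of B\'erczes, Evertse and Gy\H{o}ry~\cite{BEG} for $S$-integral points on hyperelliptic curves, and thus on linear forms in logarithms.

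Here we prove~\eqref{eq:MOS}, and more, with simpler tools:
\begin{itemize}
\item Runge's device~\cite{Run} of truncating the power series of a square root, which we carry out in full;
\item the pigeonhole principle;
\item quadratic reciprocity and the Brun--Titchmarsh inequality, which are the only results quoted in the unconditional proof.
\end{itemize}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Suppose that $f\in\Z[X]$ has degree $d$ and satisfies~\eqref{eq:shape}, and that $\gamma=-b/a$ is not pre-periodic under $f$. Then, for $Q\ge3$,
$$
P_f(Q)=O\left(\frac{Q}{(\log Q)^{1+\delta}}\right),\qquad \delta=\frac{\log2}{2\log d},
$$
with an implied constant depending only on $f$.
\end{theorem}

This contains~\eqref{eq:MOS}. It also makes unconditional the bound $O(Q/(\log Q\log\log Q))$, which is derived in~\cite[Theorem~1.4]{MOS} from the Generalised Riemann Hypothesis (GRH). If we do assume the GRH, a few more lines give a power saving.

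\begin{theorem}\label{thm:GRH}
Let $f$ be as in Theorem~\ref{thm:main} and assume the GRH. Then, for $Q\ge3$,
$$
P_f(Q)=O\left(Q^{1-\kappa}\right),\qquad \kappa=\frac{\log2}{2\log(2d^2)},
$$
with an implied constant depending only on $f$.
\end{theorem}

The power savings in~\cite[Theorems~1.4 and~1.5]{OST} need in addition either the $abc$-conjecture or the pre-periodicity of $0$. Since every quadratic polynomial satisfies~\eqref{eq:shape}, we obtain:

\begin{cor}
If the critical point of a quadratic polynomial $f\in\Z[X]$ is not pre-periodic, then $P_f(Q)=O(Q/(\log Q)^{3/2})$. Under the GRH, $P_f(Q)=O(Q^{5/6})$.
\end{cor}

We keep from~\cite{MOS} the idea of viewing several consecutive elements of the orbit as values of low iterates at a single point of large height. As in~\cite{OST}, we consider all their subproducts, and not only pairs. The simplification comes from two observations.

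First, the curves $Y^2=Xf^{(k)}(X)$ of~\cite{MOS} have odd degree, which excludes Runge's method. Starting one step earlier in the orbit removes the factor $X$, and after rescaling only monic polynomials of even degree remain. Second, although the orbit need not consist of integers, Runge's argument still works if $Y$ has the right sign, both as a real number and modulo the denominator of $X$. There are only boundedly many patterns of signs, and the product of two solutions with the same pattern has the right one.

The latter step is an elementary instance of a known principle: Runge's method can handle several places when there are enough points at infinity, see Bombieri~\cite{Bom} and Levin~\cite{Lev}. Truncated square roots are applied to square products from short intervals in~\cite{MSSX}. A final count similar to ours has been used for primes modulo which all large Fermat numbers are non-residues~\cite{KLS,TS}.

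\section{Preliminaries}

\subsection{Notation and conventions}

From now on, $f$ and $\gamma$ are as in Theorem~\ref{thm:main}. Then $f$ is not constant, so $d=2\deg g+2$ is even. Let $L$ be the leading coefficient of $f$. For $n\ge1$, the leading coefficient of $f^{(n)}$ is
$$
L_n=L^{1+d+\cdots+d^{n-1}},
$$
which is an odd power of $L$.

A rational number $x=u/w$ is always written in lowest terms with $w\ge1$, and its height is $h(x)=\log\max\{|u|,w\}$. The letter $p$ is reserved for primes, $\varphi$ is the Euler function, and $\omega(n)$ counts the distinct prime factors of $n$. The notations $U\ll V$ and $U=O(V)$ are synonymous. Unless we say otherwise, their constants depend only on $f$.

\subsection{Non-residues in the critical orbit}

The next criterion is a case of~\cite[Corollary~3.3]{GNOS}; see~\cite{JB} for $d=2$. We prove it directly by Stickelberger's classical parity argument.

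\begin{lemma}\label{lem:nonres}
If $p\in\cP_f$ and $p\nmid 2aL$, then $Lf^{(n)}(\gamma)$ is a quadratic non-residue modulo $p$ for every $n\ge2$.
\end{lemma}

\begin{proof}
We work over $\Fp$. Let $\alpha=\alpha_1,\ldots,\alpha_D$ be the roots of $f^{(n)}$, where $D=d^n$, and let $\Nm$ be the norm from $\Fp(\alpha)$ to $\Fp$. The Frobenius map permutes the roots in a $D$-cycle, which is odd, so it changes the sign of $\Delta=\prod_{i<j}(\alpha_i-\alpha_j)\ne0$. Hence $\Delta^2$ is a non-square in $\Fp$. Since $4\mid D$, we have $\Delta^2=\Nm\left((f^{(n)})'(\alpha)/L_n\right)$, and the chain rule gives
$$
\Delta^2=\Nm(\alpha-\gamma)\Nm(g(\alpha))^2\Nm(\beta),\qquad
\beta=\frac{a}{L_n}\,(f^{(n-1)})'(f(\alpha)).
$$
As $f(\alpha)$ is a root of the irreducible polynomial $f^{(n-1)}$, the field $\Fp(\alpha)$ has degree $d$ over its subfield $\Fp(f(\alpha))$, which contains $\beta$. So $\Nm(\beta)$ is a $d$-th power in $\Fp$, and thus a square. Therefore $\Nm(\alpha-\gamma)=f^{(n)}(\gamma)/L_n$ is a non-square.
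\end{proof}

\subsection{Jacobi symbols and primes in progressions}

We quote two textbook facts. The first is a form of quadratic reciprocity, see~\cite[Section~9.3]{MV}.

\begin{lemma}\label{lem:Jacobi}
Let $U\ne0$ be an integer and let $M$ be a positive multiple of $4U$. The Jacobi symbol $r\mapsto\Jac{U}{r}$, on positive integers $r$ coprime to $M$, defines a Dirichlet character modulo $M$. It is principal if and only if $U$ is a perfect square.
\end{lemma}

The second is the Brun--Titchmarsh inequality, see~\cite[Theorem~2]{MV73}.

\begin{lemma}\label{lem:BT}
For $Y>M$, a reduced residue class modulo $M$ contains at most $2Y/(\varphi(M)\log(Y/M))$ primes $p\le Y$.
\end{lemma}

\subsection{Rational solutions to hyperelliptic equations}

The following version of Runge's argument takes the place of~\cite{BEG}.

\begin{lemma}\label{lem:Runge}
Let $F\in\Z[X]$ be monic of degree $2m\ge2$ and not a square in $\Z[X]$. Suppose that $F\equiv X^{2m}\pmod 4$ and that all complex roots of $F$ have absolute value at most $B$, where $B\ge1$. If $x=u/w\in\QQ$ and $y\in\Z$ satisfy
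\begin{equation}\label{eq:Runge}
y^2=w^{2m}F(x),\qquad y\equiv u^m\pmod w,\qquad yu^m>0,
\end{equation}
then $h(x)\ll m$, with an implied constant depending only on $B$.
\end{lemma}

\begin{proof}
In the disc $|T|<1/B$, the polynomial $T^{2m}F(1/T)$ has no zeros and is bounded by $2^{2m}$. Let
$$
\sigma(T)=\sum_{j\ge0}c_jT^j,\qquad c_0=1,
$$
be its holomorphic square root. Cauchy's estimate gives $|c_j|\le2^mB^j$. The $c_j$ are integers, because $T^{2m}F(1/T)\in1+4T\Z[T]$ and the binomial series of $\sqrt{1+4Z}$ has integer coefficients. Put
$$
S(X)=\sum_{j=0}^mc_jX^{m-j},\qquad R=F-S^2.
$$
Then $R\in\Z[X]$ is nonzero, its coefficients are at most $e^{O(m)}$ in absolute value, and $\deg R<m$ since $F(X)=(X^m\sigma(1/X))^2$.

If $R(x)=0$, then each of $u$ and $w$ divides a nonzero coefficient of $R$, and we are done. Otherwise, with the integer $z=w^mS(x)$, the product
$$
(y-z)(y+z)=w^{2m}R(x)
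$$
is a nonzero multiple of $w^{m+1}$. Since $y+z\equiv2u^m\pmod w$, we have $\gcd(y+z,w^{m+1})\le2^{m+1}$. Hence $|y-z|\ge(w/2)^{m+1}$, that is,
\begin{equation}\label{eq:gap}
w\le2^{m+1}\left|\frac{y}{w^m}-S(x)\right|.
\end{equation}

If $|x|\le2B$, then $|y/w^m|=|F(x)|^{1/2}$ and $|S(x)|$ are at most $e^{O(m)}$. By~\eqref{eq:gap}, the same holds for $w$ and for $|u|\le2Bw$.

If $|x|>2B$, then $\sigma(1/x)>0$, as $\sigma$ is real and nonzero on $(-1/B,1/B)$. So $y/w^m$ and $x^m\sigma(1/x)$ have the same square and, by~\eqref{eq:Runge}, the same sign. They are therefore equal, and
$$
\left|\frac{y}{w^m}-S(x)\right|=\Biggl|\sum_{j>m}c_jx^{m-j}\Biggr|\le\frac{(2B)^{m+1}}{|x|}.
$$
Now~\eqref{eq:gap} gives $w<|u|=w|x|\le(4B)^{m+1}$.
\end{proof}

\subsection{On the roots and heights of iterates}

To apply Lemma~\ref{lem:Runge}, we rescale the iterates to the monic polynomials
$$
G_k(X)=\frac{(4L)^{d^k}}{L_k}\,f^{(k)}\left(\frac{X}{4L}\right)\in\QQ[X],\qquad k\ge1.
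$$

\begin{lemma}\label{lem:roots}
We have $G_k\in\Z[X]$ and $G_k\equiv X^{d^k}\pmod4$. The complex roots of $G_k$ are bounded in absolute value by a constant $B\ge1$ depending only on $f$.
\end{lemma}

\begin{proof}
Choose $\rho\ge1$ such that $|\alpha|>\rho$ implies $|f(\alpha)|>\rho$, and let
$$
\cA=\{\alpha\in\CC:~|\alpha|\le\rho,\ L\alpha\text{ is an algebraic integer}\}.
$$
If $f(\alpha)\in\cA$, then $\alpha\in\cA$, because $L\alpha$ is a root of the monic polynomial $L^{d-1}(f(X/L)-f(\alpha))$, whose coefficients are algebraic integers. As $0\in\cA$, all roots of $f^{(k)}$ lie in $\cA$. So every root of $G_k$ is $4$ times an algebraic integer and has absolute value at most $B=4|L|\rho$. All the claims follow.
\end{proof}

The growth of heights along an orbit is standard, see~\cite[Chapter~3]{Sil}, and over $\QQ$ it is quickly verified.

\begin{lemma}\label{lem:height}
For all sufficiently large $n$ we have $d^n\ll h(f^{(n)}(\gamma))\ll d^n$.
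\end{lemma}

\begin{proof}
For $x=u/w$, put $V=w^df(x)\in\Z$. As forms in $u$ and $w$, the quantities $V$ and $w^d$ have no common nontrivial zero, so $\max\{|V|,w^d\}$ has the order of magnitude of $\max\{|u|,w\}^d$. Also $\gcd(V,w^d)$ divides $L^d$, since $V\equiv Lu^d\pmod w$. Hence $|h(f(x))-dh(x)|\le C$ for some constant $C$, and by induction
$$
|h(f^{(n)}(x))-d^nh(x)|\le C(d^n-1).
$$
We apply this to a point $x$ in the orbit of $\gamma$ with $h(x)>C+1$, which exists because the orbit is infinite.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{A supply of non-residues}\label{sec:supply}

If some iterate of $f$ factors over $\QQ$, then by Gauss's lemma $\cP_f$ contains only divisors of $L$, and there is nothing to prove. So we suppose that all $f^{(k)}$, and hence all $G_k$, are irreducible over $\QQ$. We also take $Q$ to be large, and in particular $Q>2|aL|$.

Let $t\ge1$ be any integer and let $N=t+c$. Here $c$ is a large integer which is fixed in Section~\ref{sec:squares}; until then, the implied constants do not depend on it. Write
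$$
x=4Lf^{(N)}(\gamma)=u/w.
$$
Every prime factor of $w$ divides $a$. By Lemma~\ref{lem:height}, for large $c$ we have
\begin{equation}\label{eq:hx}
d^N\ll h(x)\ll d^N,
\end{equation}
and in particular $u\ne0$. For $k=1,\ldots,t$, define
$$
U_k=w^{d^k}G_k(x)=\frac{(4Lw)^{d^k}}{L_k}\,f^{(N+k)}(\gamma).
$$
These are nonzero because $G_k$ has no rational root. By Lemma~\ref{lem:roots}, they are integers with
\begin{equation}\label{eq:Uk}
U_k\equiv u^{d^k}\pmod w,\qquad |U_k|\le(|u|+Bw)^{d^k}.
\end{equation}
Since $d^k$ is even and $L_k$ is an odd power of $L$, Lemma~\ref{lem:nonres} gives
\begin{equation}\label{eq:nonres}
\Jac{U_k}{p}=-1,\qquad k=1,\ldots,t,\quad p\in\cP_f\cap[Q,2Q].
\end{equation}

\subsection{Perfect squares among subproducts}\label{sec:squares}

For $I\subseteq\{1,\ldots,t\}$, put
$$
U_I=\prod_{k\in I}U_k,\qquad G_I=\prod_{k\in I}G_k,\qquad m_I=\frac12\sum_{k\in I}d^k\le d^t.
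$$
Let $\cZ$ be the family of those $I$, including the empty set, for which $U_I$ is a perfect square. We claim that, for a suitable $c$,
\begin{equation}\label{eq:Z}
\#\cZ\le2^{\omega(a)+1}.
\end{equation}

For $I\in\cZ$, write $U_I=y_I^2$, choosing the sign so that $y_Iu^{m_I}>0$. By~\eqref{eq:Uk}, the residue class
$$
\varepsilon_I=y_Iu^{-m_I}\bmod w
$$
is a square root of $1$ modulo $w$. There are at most $2^{\omega(w)+1}\le2^{\omega(a)+1}$ such roots, so it suffices to show that the $\varepsilon_I$ are distinct.

Suppose that $\varepsilon_I=\varepsilon_J$ for some $I\ne J$. Then~\eqref{eq:Runge} holds with
$$
F=G_IG_J,\qquad m=m_I+m_J,\qquad y=y_Iy_J.
$$
The polynomial $F$ is not a square, because the $G_k$ are irreducible of distinct degrees and one of them occurs in $F$ exactly once. The other conditions of Lemma~\ref{lem:Runge} follow from Lemma~\ref{lem:roots}. Recalling~\eqref{eq:hx}, we obtain
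$$
d^{t+c}\ll h(x)\ll m\ll d^t.
$$
We now fix $c$, depending only on $f$, so large that this is false. This proves~\eqref{eq:Z} for every $t\ge1$.

\subsection{Final count}\label{sec:count}

Let $M=4|U_1\cdots U_t|$. By~\eqref{eq:hx} and~\eqref{eq:Uk}, there is a constant $K$, depending only on $f$, such that
\begin{equation}\label{eq:M}
\log M\le Kd^{2t}.
\end{equation}
For positive integers $r$ coprime to $M$, let
\begin{equation}\label{eq:W}
W(r)=\frac1{2^t}\prod_{k=1}^t\left(1-\Jac{U_k}{r}\right)
=\frac1{2^t}\sum_{I\subseteq\{1,\ldots,t\}}(-1)^{\#I}\Jac{U_I}{r}.
\end{equation}
This function takes only the values $0$ and $1$. By Lemma~\ref{lem:Jacobi}, it depends only on $r$ modulo $M$, and the terms with $I\notin\cZ$ vanish when we sum over the reduced residue classes. Hence $W=1$ on at most $2^{-t}\varphi(M)\,\#\cZ$ classes. By~\eqref{eq:nonres}, these classes contain all primes counted by $P_f(Q)$.

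Take the largest $t$ with $Kd^{2t}\le\frac12\log Q$. Then $M\le Q^{1/2}$ and $2^t=(d^{2t})^\delta\gg(\log Q)^\delta$. Lemma~\ref{lem:BT} and~\eqref{eq:Z} now give
$$
P_f(Q)\le\frac{\varphi(M)\,\#\cZ}{2^t}\cdot\frac{8Q}{\varphi(M)\log Q}\ll\frac{Q}{(\log Q)^{1+\delta}},
$$
as required.

\section{Proof of Theorem~\ref{thm:GRH}}

Only the last paragraph of Section~\ref{sec:count} changes. Under the GRH, every non-principal character $\chi$ modulo $M$ satisfies
$$
\sum_{p\le2Q}\chi(p)\ll Q^{1/2}\log(MQ)
$$
with an absolute implied constant, see~\cite[Equation~(13.21)]{MV}. We apply this to the terms of~\eqref{eq:W} with $I\notin\cZ$ and bound the others trivially. By~\eqref{eq:Z} and~\eqref{eq:M},
$$
P_f(Q)\le\sum_{p\le2Q,\ p\nmid M}W(p)\ll2^{-t}Q+Q^{1/2}\left(d^{2t}+\log Q\right).
$$
For the largest $t$ with $(2d^2)^t\le Q^{1/2}$, the right-hand side is $O(Q^{1-\kappa})$.

\section{Comments}

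Neither of the last two conditions in~\eqref{eq:Runge} can be omitted. Indeed, take $F=X^2+16$ and $u=4w^2-1$, with $w$ arbitrarily large. Both values $y=\pm(4w^2+1)$ solve the equation. The negative one satisfies the congruence, and the positive one satisfies the inequality. This is why we bound the number of square subproducts instead of excluding them all.

The fact that $\gamma$ is a critical point is needed only in Lemma~\ref{lem:nonres}. On the other hand, our use of Runge's method depends on $d$ being even, so the argument as it stands does not cover the polynomials of odd degree treated in~\cite{OS,OST}.

\end{document}
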